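\documentclass{elsart}
\usepackage{amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\id}{\mathbb{I}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{frontmatter}
\title{Small Incremental Mixing from Operator Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of the Small Incremental Mixing theorem, conjectured
by Bravyi, with the constant $2$ obtained by Audenaert. The proof compares the
average state of a binary ensemble with the unweighted sum of its two members.
Their logarithms differ by an operator whose size depends only on the
probabilities, and the theorem then follows from a one-line commutator identity
and H\"older's inequality. With a different choice of weights, the same argument
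gives the optimal leading term when one of the probabilities is small.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction\label{sec:intro}}
The mixing rate of an ensemble of quantum states is the rate of change of the
entropy of its average state when each member evolves under its own Hamiltonian.
It was introduced in 2007 by Bravyi \cite{bravyi}, as a tool for bounding the
speed at which an interaction can generate entanglement. For two states with
probabilities $p_1,p_2$ and Hamiltonians $H_1,H_2$, he conjectured that the rate
is at most
\[
c\;h(p_1,p_2)\,\|H_1-H_2\|,
\]
where $h$ is the Shannon entropy and $c$ is a universal constant. This statement
is known as \textit{Small Incremental Mixing} (SIM). Its difficulty is that the
rate involves the logarithm of the average state, whose spectrum can be
arbitrarily wide.

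After partial results by Bravyi and by Lieb and Vershynina \cite{lv}, three
methods of proof have been found. Van Acoleyen, Mari\"en and Verstraete
\cite{amv} obtained $c=9$ by cutting the spectrum of the average state into
geometric intervals and estimating the resulting blocks; see also \cite{maav}.
Audenaert \cite{aud} obtained $c=2$ from continuity inequalities for the quantum
skew divergence, which rest on the first two derivatives of the operator
logarithm and on a convexity theorem of Lieb. Recently Stottmeister \cite{stott}
reached the optimal value $c=1$. His argument, the simplest earlier one that we
know of, expresses the rate as an integral over the spectral projections of a
pencil of operators. It depends on the operator layer cake theorem of Cheng and
Liu \cite{cl}, an equivalent of Frenkel's integral formula \cite{frenkel}, for
which Yoeli and Gour \cite{yg} have since found a short proof by eigenvalue
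counting.

The purpose of this note is to show that Audenaert's theorem, with its constant
$c=2$, needs none of these tools. The idea is that the average state
$p_1\rho_1+p_2\rho_2$ lies between two multiples of $\rho_1+\rho_2$. The
difference of their logarithms is therefore under control, however wide the two
spectra are, and the mixing rate can be written in terms of this difference
alone. We do not recover the optimal constant of \cite{stott}, except
asymptotically for small probabilities.

Section \ref{sec:prelim} fixes the notation and recalls the two textbook facts
that we use. The new step is a commutator inequality, proven in Section
\ref{sec:comm}. In Section \ref{sec:sim} we deduce the SIM theorem from it.
Section \ref{sec:small}, which is not needed for that theorem, treats small
probabilities.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries\label{sec:prelim}}
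States are density matrices of arbitrary finite dimension, and logarithms are
natural. We write $S(\rho)=-\trace\rho\log\rho$ for the von Neumann entropy and
$h(p,q)=-p\log p-q\log q$ for the entropy of a distribution $(p,q)$. The operator
norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$. By H\"older's
inequality, each of $|\trace XY|$, $\|XY\|_1$ and $\|YX\|_1$ is at most
$\|X\|_1\|Y\|$.

The first fact is that the logarithm is operator monotone
(\cite{bhatia}, Chapter V):
\be
0<X\le Y\quad\Longrightarrow\quad \log X\le\log Y.\label{eq:mono}
\ee
The second is that, along a smooth curve of positive definite states,
\be
\frac{d}{dt}S(\rho(t))=-\trace\dot\rho(t)\log\rho(t).\label{eq:dS}
\ee
This is the rule $\frac{d}{dt}\trace f(\rho)=\trace\dot\rho\,f'(\rho)$ for
$f(x)=-x\log x$, combined with $\trace\dot\rho=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
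\section{A Commutator Inequality for the Operator Logarithm\label{sec:comm}}
The mixing rate will turn out to be controlled by the commutator in the following
theorem.
\begin{theorem}\label{th:comm}
Let $\rho,\sigma>0$ be states, let $0<p<q$ with $p+q=1$, and put
$\mu=p\rho+q\sigma$. Then
\be
\big\|\,[p\rho,\log\mu]\,\big\|_1\le\frac{2pq}{q-p}\log\frac{q}{p}\le 2h(p,q).
\label{eq:comm}
\ee
\end{theorem}

We will use a standard estimate, which also occurs in \cite{maav,stott}.
\begin{lemma}\label{lem:osc}
If $X\ge0$ and $a\id\le K\le b\id$, then $\|\,[X,K]\,\|_1\le(b-a)\trace X$.
\end{lemma}
\textit{Proof.}
The operator $K'=K-\frac{a+b}{2}\id$ has norm at most $(b-a)/2$. Hence
$\|\,[X,K]\,\|_1=\|XK'-K'X\|_1\le2\|X\|_1\|K'\|\le(b-a)\trace X$.
\qed

\textit{Proof of Theorem \ref{th:comm}.}
Put $\tau=\rho+\sigma$ and $K=\log\mu-\log\tau$. Since $p\tau\le\mu\le q\tau$,
operator monotonicity (\ref{eq:mono}) gives
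\[
(\log p)\,\id\le K\le(\log q)\,\id.
\]
Now $(q-p)\rho=q\tau-\mu$, and each of $\mu$ and $\tau$ commutes with its own
logarithm. Therefore
\be
(q-p)\,[\rho,\log\mu]=q\,[\tau,\log\mu]=q\,[\tau,K].\label{eq:key}
\ee
As $\trace\tau=2$, Lemma \ref{lem:osc} yields $\|\,[\tau,K]\,\|_1\le2\log(q/p)$,
which proves the first inequality.

For the second, use $\log(q/p)\le(q-p)/p$ and $p\le-\log q$, both instances of
$\log x\le x-1$:
\[
\frac{pq}{q-p}\log\frac{q}{p}
= p\log\frac{q}{p}+\frac{p^2}{q-p}\log\frac{q}{p}
\le p\log\frac{q}{p}-\log q=h(p,q).
\]
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Small Incremental Mixing Theorem\label{sec:sim}}
Let $\rho_1,\rho_2$ be arbitrary states, $(p_1,p_2)$ a probability distribution,
and $H_1,H_2$ self-adjoint matrices. Define
\[
\rho_j(t)=e^{itH_j}\rho_j\,e^{-itH_j},\qquad
\rho_0(t)=p_1\rho_1(t)+p_2\rho_2(t).
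\]
The passage from the mixing rate to a commutator is due to Bravyi \cite{bravyi},
and we include it in the proof below.
\begin{theorem}[Small Incremental Mixing]\label{th:sim}
For every real $t$,
\be
|S(\rho_0(t))-S(\rho_0(0))|\le 2|t|\;h(p_1,p_2)\,\|H_1-H_2\|.\label{eq:sim}
\ee
\end{theorem}
\textit{Proof.}
For fixed $t$, both sides are continuous in the states and the probabilities, and
symmetric in the labels $1,2$. We may thus assume that $\rho_1,\rho_2>0$ and
$0<p_1<p_2$. From (\ref{eq:dS}), $\dot\rho_j(t)=i[H_j,\rho_j(t)]$ and cyclicity
of the trace,
\[
\frac{d}{dt}S(\rho_0(t))=-i\sum_{j=1}^2\trace H_j\,[p_j\rho_j(t),\log\rho_0(t)].
\]
The two commutators add up to $[\rho_0(t),\log\rho_0(t)]=0$, so that
\be
\frac{d}{dt}S(\rho_0(t))=-i\trace(H_1-H_2)\,[p_1\rho_1(t),\log\rho_0(t)].
\label{eq:rate}
\ee
By H\"older's inequality and Theorem \ref{th:comm}, this is at most
$2h(p_1,p_2)\|H_1-H_2\|$ in absolute value at all times. Integration gives
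(\ref{eq:sim}).
\qed

\textbf{Remarks.}
\begin{enumerate}
\item The case $H_1=0$, $H_2=H$ is the theorem of \cite{aud}, Section 8. Dividing
(\ref{eq:sim}) by $|t|$ and letting $t\to0$ gives Bravyi's bound on the mixing
rate with $c=2$.
\item The ingredients of (\ref{eq:key}) have precedents. Audenaert \cite{aud}
uses (\ref{eq:mono}) to compare a state with a mixture containing it, in order to
show that the skew divergence is bounded. In \cite{maav}, Lemma \ref{lem:osc} is
applied to $\log\mu$ on spectral subspaces where it varies little. The closest
step is in \cite{stott}, where $\log\mu$ is replaced by $\log\mu-\log(q\sigma)$
inside a commutator with $\sigma$. That difference has no bound in terms of $p$
alone, and it is resolved there into spectral projections. What we add is the
choice of a second \textit{mixture} as the reference operator, which makes the
difference bounded and any decomposition unnecessary.
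\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharper Bounds for Small Probabilities\label{sec:small}}
In Bravyi's application to entangling rates, one of the probabilities equals
$1/d^2$, where $d$ is the dimension of the smaller interacting system. For small
probabilities, the equal weights in $\tau=\rho+\sigma$ are not the best choice.
\begin{proposition}\label{prop:eps}
With $\rho,\sigma,p,q,\mu$ as in Theorem \ref{th:comm}, and for every
$0<\epsilon<1$,
\be
\big\|\,[p\rho,\log\mu]\,\big\|_1\le
\frac{p+\epsilon q}{1-\epsilon}\,\log\frac{1}{\epsilon}.\label{eq:eps}
\ee
\end{proposition}
\textit{Proof.}
Take $\tau=p\rho+\epsilon q\sigma$ and $K=\log\mu-\log\tau$. From
$\tau\le\mu\le\tau/\epsilon$ we get $0\le K\le\log(1/\epsilon)\,\id$. From
$(1-\epsilon)p\rho=\tau-\epsilon\mu$ we get
$(1-\epsilon)[p\rho,\log\mu]=[\tau,K]$. Now apply Lemma \ref{lem:osc}, with
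$\trace\tau=p+\epsilon q$.
\qed

The choice $\epsilon=p/q$ gives back Theorem \ref{th:comm}. If instead $p<1/e$
and $\epsilon=p/L$, where $L=\log(1/p)$, then the right-hand side of
(\ref{eq:eps}) is at most
\[
p\;\frac{(1+1/L)(L+\log L)}{1-p/L}=p\,\big(L+\log L+O(1)\big)
\qquad(p\to0).
\]
Since $h(p,q)\ge pL$, it follows from (\ref{eq:rate}) that the constant $2$ in
(\ref{eq:sim}) can be replaced by $1+o(1)$ as $\min(p_1,p_2)\to0$, uniformly in
the states and the dimension. The qubit example in \cite{stott} shows that this
leading term cannot be improved.

No choice of $\epsilon$ gives $c=1$ for all probabilities: as $p\to1/2$, the
right-hand side of (\ref{eq:eps}) tends to a value of at least $1$, while
$h(p,q)\to\log2$. For the optimal constant we refer to \cite{stott}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
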